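\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The exact order of the discrepancy]{The exact order of the discrepancy of Kronecker sequences for planar convex bodies with positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of the discrepancy of the sequence $(j\alpha,j\beta)$, for algebraic and for almost all pairs $(\alpha,\beta)$, over classes of convex bodies whose curvature is positive and has a prescribed weak modulus of continuity. The discrepancy is $o(N^{-2/3})$ for every body with continuous positive curvature. For H\"older continuous curvature with small exponent $\gamma$, the order is $N^{-2/3-\gamma/(18+12\gamma)}$. The proof combines effective equidistribution in the space of lattices with decoupling for the cone.
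\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth $\Z^2$-periodic function and let $\Omega\subset\R^2$ be bounded. A quasi-Monte Carlo rule with nodes $t(1),\dots,t(N)$ approximates $\int_\Omega g$ by
\[
\frac1N\sum_{j=1}^N\sum_{m\in\Z^2}(g\one_\Omega)(t(j)+m).
\]
When $\partial\Omega$ is curved, the classical Koksma--Hlawka inequality does not control the error. L. Brandolini, L. Colzani, G. Gigante and G. Travaglini \cite{KH} found a substitute. Put
\[
\Delta_N(E)=\sum_{j=1}^N\sum_{m\in\Z^2}\one_E(t(j)+m)-N|E|,\qquad
D_N(\Omega)=\frac1N\sup_I\big|\Delta_N\big(\Omega\cap(I+\Z^2)\big)\big|,
\]
where $I$ runs over the axis-parallel rectangles with sides shorter than $1$. Then the error is at most $D_N(\Omega)$ times
$4\|g\|_1+2\|\partial_1g\|_1+2\|\partial_2g\|_1+\|\partial_1\partial_2g\|_1$, with norms taken on the torus. So one wants explicit infinite sequences, independent of $\Omega$, for which $D_N(\Omega)$ is small.

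For the class of all convex sets, W. M. Schmidt \cite{Sch75} showed that no point set does better than $N^{-2/3}$, and J. Beck \cite{Beck} reached $N^{-2/3}\log^4N$ by a partly random construction. From now on $t(j)=(j\alpha,j\beta)$ is a Kronecker sequence. Our starting point is the following result.

\begin{theorem}[\cite{BCGT}]\label{old}
Let $1,\alpha,\beta$ be a basis of a real cubic field. If $\Omega$ is a convex body with $\mathcal C^2$ boundary of positive curvature, then $D_N(\Omega)\le cN^{-2/3}\log N$ for $N\ge2$.
\end{theorem}

Higher dimensions are treated in \cite{BCGT2}. For discs and almost all $(\alpha,\beta)$ there is the bound $N^{-2/3}\log^{2+\eps}N$ (see G. Harman \cite{Harman}), which B. Borda and F. Giannoni \cite{BG} record as the best known. D. Dolgopyat and B. Fayad \cite{DF} proved that $N^{-1/4}\Delta_N(\Omega)$ has a limit law when $\Omega$ is analytic and $(\alpha,\beta)$, the size and the position of $\Omega$ are all random. For the lattice $\Z^2$ and sufficiently smooth boundaries, the exponent analogous to that of Theorem \ref{old} has been improved many times, see \cite{Huxley}.

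We shall assume only that for every $\eps>0$ there is $c_\eps>0$ with
\begin{equation}\label{dio}
\|n_1\alpha+n_2\beta\|\ge c_\eps\big(\br{n_1}\br{n_2}\big)^{-1-\eps}\qquad(n\in\Z^2\setminus\{0\}).
\end{equation}
Here $\|\cdot\|$ is the distance to $\Z$ and $\br t=1+|t|$. Condition \eqref{dio} holds for almost every pair. By a theorem of Schmidt \cite{Sch70}, it also holds whenever $1,\alpha,\beta$ are algebraic and linearly independent over $\mathbb Q$.

\begin{definition}
A $\gamma$-modulus is a nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(1)=1$ and $\omega(t)/t^\gamma$ is nonincreasing. For $M>1$, let $\mathcal K(\omega,M)$ be the class of convex bodies with $\mathcal C^2$ boundary whose curvature, as a function of arclength, satisfies
\[
M^{-1}\le\kappa(s)\le M,\qquad|\kappa(s)-\kappa(s')|\le M\omega(|s-s'|).
\]
\end{definition}

We can now state the main theorem.

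\begin{theorem}\label{main}
There is an absolute constant $\gamma_0>0$ with the following property. Assume \eqref{dio}, let $\omega$ be a $\gamma_0$-modulus, and define $\ell_N$ by $N\ell_N^3\,\omega(\ell_N)^2=1$. Then for all $N\ge1$
\[
c\,N^{-2/3}\omega(\ell_N)^{1/6}\le\sup_{\Omega\in\mathcal K(\omega,M)}D_N(\Omega)\le C\,N^{-2/3}\omega(\ell_N)^{1/6},
\]
where the positive constants $c,C$ depend only on $\alpha,\beta,M$.
\end{theorem}

\begin{corollary}
Assume \eqref{dio} and let $\Omega$ be a convex body with $\mathcal C^2$ boundary of positive curvature.

\noindent(i) $D_N(\Omega)\le CN^{-2/3}$, where $C$ depends only on $\alpha,\beta$ and the extreme values of the curvature. No better bound holds with this uniformity.

\noindent(ii) $D_N(\Omega)=o(N^{-2/3})$ as $N\to\infty$.

\noindent(iii) If the curvature is H\"older continuous with exponent $\gamma\le\gamma_0$, then
\[
D_N(\Omega)\le CN^{-\frac23-\frac{\gamma}{18+12\gamma}},
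\]
and this is the exact order on the class $\mathcal K(t^\gamma,M)$.
\end{corollary}

For (i) and (iii) take $\omega(t)=1$ and $\omega(t)=t^\gamma$. For (ii), let $\omega_0$ be the modulus of continuity of the curvature and normalize $t^{\gamma_0}+\sup_{u>0}\min(1,t/u)^{\gamma_0}\omega_0(u)$, which tends to $0$ with $t$.

So Theorem \ref{main} improves Theorem \ref{old} for every sequence and every body covered there, and any H\"older condition on the curvature saves a power of $N$. The constant $\gamma_0$ is very small and we do not compute it. For smoother bodies we obtain only the saving that corresponds to $\gamma_0$. In particular, we do not reach the bound $N^{-3/4+\eps}$ that \cite{DF} suggests for analytic boundaries.

As in the Bombieri--Iwaniec--Mozzochi method (see \cite{Huxley}), we cut $\partial\Omega$ into nearly parabolic arcs. As in \cite{DF}, we pass to lattices in $\R^3$. Each arc sees its own lattice, and along the boundary this lattice follows a unipotent orbit (compare \cite{EM}). A theorem of L. Yang \cite{Yang} lets us replace it by a random lattice. The remaining difficulty is that the curve is chosen after the lattice. Refined decoupling \cite{GGGHMW} gives the right bound up to a small loss. At high frequencies we recover the loss from the fact that all arcs share the same range of $j$. At low frequencies we use an iterated van der Corput argument instead. The lower bound is a perturbation argument in the spirit of Jarn\'\i k.

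\section{Proofs and auxiliary results}

We write $e(t)=e^{2\pi it}$, and $\avg$ denotes an average. Implied constants may depend on $\alpha,\beta,M,\eps$ and on fixed auxiliary functions. The spectrum of a function is the support of its Fourier transform. We fix a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{k\in\Z}\chi(x-k)=1$. We also fix real even Schwartz functions $\psi_0,\psi$ with
\[
\one_{[-1,1]}\le\widehat\psi_0\le\one_{[-2,2]},\qquad\widehat\psi(\lambda)=\widehat\psi_0(\lambda)-\widehat\psi_0(2\lambda).
\]

Points of $\R^3$ are written $(x,y,z)$, and $U(r)(x,y,z)=(x,y+rx,z)$. A \emph{random lattice} is distributed according to the $\mathrm{SL}_3(\R)$-invariant probability measure on the lattices of a given covolume, which is $1$ unless stated otherwise. Its dual is again a random lattice. For covolume $1/P$ and $\phi\ge0$, the formulas of Siegel \cite{Siegel} and Rogers \cite{Rogers} give
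\begin{equation}\label{SR}
\E\sum_{\Lambda\setminus\{0\}}\phi=P\int\phi,\qquad
\mathrm{Var}\sum_{\Lambda\setminus\{0\}}\phi\ll P\int\phi^2,\qquad
\E\sum_{p,p'}\phi(p,p')=P^2\iint\phi,
\end{equation}
where the last sum is over linearly independent pairs in $\Lambda$.

For unimodular $\Lambda$, let $h(\Lambda)$ be the maximum of $1$ and of $1/|p|$ over the nonzero $p\in\Lambda\cup\Lambda^*$. Every unit cube contains $O(h(\Lambda))$ points of $\Lambda$, and $\E h\ll1$. Our first tool is \cite[Theorem 1.2]{Yang}, with the coordinates permuted.

\begin{theorem}[\cite{Yang}]\label{yang}
There are $\eta_0>0$, $L_0$ and a Sobolev norm $\|\cdot\|_S$ such that, for every unimodular $\Lambda$ and every $L\ge L_0$, one of the following holds.

\noindent(a) For all smooth compactly supported $\varphi$ on the space of lattices,
\[
\Big|\frac1L\int_{-L/2}^{L/2}\varphi(U(r)\Lambda)\,dr-\E\varphi\Big|\ll L^{-\eta_0}\|\varphi\|_S .
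\]
(b) $h\big(\diag(L^{1/2-\sigma/6},L^{-1/2-\sigma/6},L^{\sigma/3})\Lambda\big)>L^{|\sigma|/3}$ for some $0.99\le|\sigma|\le1.01$.
\end{theorem}

The second tool is the refined decoupling inequality for the cone \cite{GGGHMW} (see also the appendix of \cite{Harris}), which builds on \cite{BD} and \cite{GIOW}. Identify $q\in\R^3$ with the polynomial $q(s)=q_0+q_1s+q_2s^2$. For $R\ge2$ and $\tau\in R^{-1/2}\Z\cap[-4,4]$ put
\begin{gather*}
|q|_\tau=|q(\tau)|+R^{-1/2}|q'(\tau)|+R^{-1}|q''|,\\
\mathcal C_\tau=\{\lambda(1,s,s^2):\ 1/4\le|\lambda|\le5,\ |s-\tau|\le R^{-1/2}\}.
\end{gather*}
Each half of $\mathcal C_\tau$ lies in a standard box tangent to the cone, with sides comparable to $1$, $R^{-1/2}$, $R^{-1}$. For each $\tau$, cover $\R^3$ with bounded overlap by \emph{planks}, that is, translates of $\{|q|_\tau\le R^{\eps'}\}$. Let $\mathcal Q$ be a cube of side $\asymp R$.

\begin{theorem}[\cite{GGGHMW}]\label{dec}
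Let $\eps'$ be small in terms of $\eps$. Consider a family of planks $\Pi$ meeting $\mathcal Q$ and functions $f_\Pi$ with comparable $L^6$ norms. Assume that $f_\Pi$ has spectrum in the corresponding box and is $O(R^{-10000}\|f_\Pi\|_6)$ outside $\Pi$. If $Y\subset\mathcal Q$ is a union of unit cubes, each meeting at most $m$ of the sets $2\Pi$, then
\[
\int_Y\Big|\sum f_\Pi\Big|^6\ll R^\eps m^2\sum\|f_\Pi\|_6^6 .
\]
\end{theorem}

We use it in the following form.

\begin{lemma}\label{weighted}
Let $F=\sum_\tau F_\tau$, where $F_\tau$ has spectrum in $\mathcal C_\tau$. Put
\[
F_\tau^*(q)=\sup_p|F_\tau(q+p)|(1+|p|_\tau)^{-100},\qquad\mathcal N=\sum_\tau(F_\tau^*)^2,
\]
and assume that $0<\mathcal N<\infty$. Then $\int_{\mathcal Q}|F|^6\mathcal N^{-2}\ll R^\eps\int_{3\mathcal Q}\mathcal N$.
\end{lemma}

\begin{proof}
Treat the two halves of the cone separately. Split each $F_\tau$ into wave packets $f_\Pi$ by a band-limited partition of unity adapted to the planks. Let $\lambda_\Pi$ be the value of $F^*_\tau$ at the center of $\Pi$. On $3\Pi$ the function $F_\tau^*$ equals $\lambda_\Pi$ up to a factor $R^{O(\eps')}$, and $\|f_\Pi\|_6^6\ll R^{O(\eps')}\lambda_\Pi^6|\Pi|$.

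Let $n_0=\min_{\mathcal Q}\mathcal N$, so that $\mathcal N\le R^{O(1)}n_0$ on $\mathcal Q$. The packets whose plank misses $\mathcal Q$, and those with $\|f_\Pi\|_6\le R^{-10}n_0^{1/2}$, add up to $O(n_0^{1/2})$ on $\mathcal Q$ and can be discarded. Sort the others dyadically by $\|f_\Pi\|_6$ and by $\lambda_\Pi\asymp\lambda$, and sort the unit cubes by $\mathcal N\asymp n$. There are $O(\log^3R)$ classes. In each of them $m\ll R^{O(\eps')}n/\lambda^2$, so Theorem \ref{dec} gives
\[
\int_Y\Big|\sum f_\Pi\Big|^6\ll R^{\eps+O(\eps')}n^2\sum\lambda^2|\Pi|\ll R^{\eps+O(\eps')}n^2\int_{3\mathcal Q}\mathcal N.\qedhere
\]
\end{proof}

We now study a random lattice near one parabolic arc. Given $X\ge2$ and $\delta>0$, put
\[
s=x/X,\qquad P=X/\delta^2,\qquad B=[-\delta/X,\delta/X]\times[-\delta,\delta]\times[-1,1],
\]
so that $|B|=8/P$. Let $\mathcal P$ be the class of functions $\Psi(s,u,z)$ which are $\mathcal C^2$ in $s$, vanish for $|s|\ge2$, satisfy $|\partial_s^i\Psi|\le(1+|u|+|z|)^{-10}$ for $i\le2$, and have spectrum in $\{1/2\le|\lambda|\le2\}\times[-1,1]$ as functions of $(u,z)$. For a translate $\mathcal L$ of a lattice and $a\asymp1$, define
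\[
G(\mathcal L,a)=\sup_{\Psi\in\mathcal P}\Big|\sum_{\mathcal L}\Psi\Big(s,\frac{y-ax^2/2}{\delta},z\Big)\Big|.
\]

The supremum can be removed as follows. Fix a smooth $\tilde\chi$ with $\one_{[-2,2]}\le\tilde\chi\le\one_{[-3,3]}$. Fix a Schwartz function $\tilde\psi$ whose Fourier transform is $1$ for $1/2\le|\lambda|\le4$ and is supported in $1/4\le|\lambda|\le5$. Put
\[
F_n(\mathcal L,a)=\sum_{\mathcal L}\tilde\chi(s)e(ns/6)\,\tilde\psi\Big(\frac{y-ax^2/2}\delta\Big)\psi_0(z),\qquad d_r=\diag(r^{-1},r^{-1},r^2).
\]
For $1\le r\le2$, expand $\Psi(rs,ru,z/r^2)$ by the sampling theorem on $(\Z/10)^2$ in $(u,z)$, and in a Fourier series in $s\in[-3,3]$. With $v_m=(0,\delta m_1,m_2)/10$, this gives
\begin{equation}\label{expand}
G(\mathcal L,a)\ll\sum_{n\in\Z}\sum_{m\in\Z^2}\br n^{-2}\br m^{-10}\,|F_n(d_r\mathcal L-v_m,ra)|.
\end{equation}

Integrals and $L^6$ norms in the translation parameter $v$ are taken over $\R^3/\Lambda$. If $\phi\ge0$ is $\Lambda$-periodic and $B'$ is a parallelepiped centered at $0$, then
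\begin{equation}\label{fold}
\int_{v+B'}\phi\le\#(\Lambda\cap2B')\int_{\R^3/\Lambda}\phi .
\end{equation}

\begin{lemma}\label{sixth}
If $X^{-2/5}\le\delta\le X^{1/2}$, then $\E\|G(\Lambda+\cdot,a)\|_6^2\ll X^{1+\eps}\delta$.
\end{lemma}

\begin{proof}
Put $\mu(\delta)=1$ for $\delta>1$. For $\delta\le1$ put
\[
\mu(\delta)=\frac1{X\delta}\,\E\sup_v\#\{(x,y,z)\in\Lambda+v:\ |x|\le X,\ |y-ax^2/2|\le\delta,\ |z|\le1\}.
\]
Averaging in $v$ shows $\mu\ge1$. Covering the region by $O(X)$ parallelepipeds of volume $O(1)$ and using \eqref{SR} shows $\mu(\delta)\ll1/\delta$ for $\delta\le1$. We first prove
\begin{equation}\label{pre}
\E\|G(\Lambda+\cdot,a)\|_6^2\ll X^{1+\eps}\delta\,\mu(\delta)^{2/3}.
\end{equation}

Fix $n$. Let $R=X^2/\delta$, let $\mathcal Q=[0,aR/2]^2\times[aR/2,aR]$, and let
\[
F(q)=\sum_{\Lambda+v}\tilde\chi(s)e(ns/6)\,\tilde\psi\big(y/\delta-q(s)\big)\psi_0(z).
\]
Inserting the factors $\chi(R^{1/2}(s-\tau))$ gives $F=\sum F_\tau$ as in Lemma \ref{weighted}. By \eqref{expand} and the invariance of the measure under $d_r$ and under shears, it suffices to bound $\avg_{\mathcal Q}\E\|F(q)\|_6^2$ uniformly in $n$. By H\"older's inequality and Lemma \ref{weighted}, this quantity is
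\begin{equation}\label{holder}
\ll R^\eps\Big(\avg_{\mathcal Q}\E\sup_v\mathcal N\Big)^{2/3}\Big(\avg_{3\mathcal Q}\E\int\mathcal N\,dv\Big)^{1/3}.
\end{equation}
Fix $q\in3\mathcal Q$. There are $O(X\delta^{-1/2})$ values of $\tau$. In the affine coordinates
\[
\mathbf p=\big(R^{1/2}(s-\tau),\ y/\delta-q(\tau)-q'(\tau)(s-\tau),\ z\big),
\]
the set $\Lambda+v$ is a translate of a random lattice $\Lambda_\tau$ of covolume $\delta^{-3/2}$.

Let $\delta>1$. Since $\int\tilde\psi=0$, Poisson summation gives
\[
F_\tau^*(q)\ll\delta^{3/2}\sum_{\xi\in\Lambda_\tau^*\setminus\{0\}}\br{\xi-(nR^{-1/2}/6,0,0)}^{-10}.
\]
The right-hand side does not depend on $v$, and its second moment is $O(\delta^{3/2})$ by \eqref{SR}. Hence $\E\sup_v\mathcal N\ll X\delta$.

Let $\delta\le1$. Now $F_\tau^*(q)\ll\sum\br{\mathbf p}^{-10}$, summed over the points with $|\mathbf p_1|\le1$. Let $m_\tau$ be the number of nonzero points of $\Lambda_\tau$ in $[-1,1]^3$. If a unit cube contains $k$ points of the translated lattice, then $k^2\le k+2m_\tau^2$. So the Cauchy--Schwarz inequality gives
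\[
\mathcal N(q)\ll\sum_{\Lambda+v,\ |s|\le5}\big(1+|y/\delta-q(s)|+|z|\big)^{-10}+\sum_\tau m_\tau^2 .
\]
By \eqref{SR}, $\E m_\tau^2\ll\delta^{3/2}$. Hence $\E\int\mathcal N\,dv\ll X\delta$. For $q\in\mathcal Q$, cover each region where $y/\delta-q(s)$ and $z$ lie in given unit intervals by $O(1)$ unimodular affine images of the region defining $\mu$. This gives $\E\sup_v\mathcal N\ll X\delta\mu(\delta)$. In both cases \eqref{holder} yields \eqref{pre}.

It remains to show that $\mu(\delta)\ll X^\eps$ for dyadic $\delta$ with $X^{-2/5}\ll\delta<1$. Put $u=y-ax^2/2$ and majorize the region defining $\mu(\delta)$ by $\chi_1(s)\phi(u/\delta)\phi(z)$. Here $\chi_1\ge0$ is smooth and supported in $[-3/2,3/2]$, and $\phi\ge0$ is a Schwartz function with spectrum in $[-1,1]$. The function $\phi(u/\delta)$ has $L^1$ norm $O(\delta)$. It is unchanged by convolution with $\psi_0(u)+\sum\psi(u/\delta')/\delta'$, where the sum is over dyadic $\delta'\in[\delta,1/2]$. Therefore
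\[
\mu(\delta)\ll\mu(1)+\sum_{\delta'}\frac{\E\sup_v|\Sigma_{\delta'}(v)|}{X\delta'},\qquad
\Sigma_{\delta'}(v)=\sum_{\Lambda+v}\chi_1(s)\psi(u/\delta')\phi(z).
\]
With $G$ and $B$ taken at scale $\delta'$, we have $|\Sigma_{\delta'}(v)|\ll G(\Lambda+v+b,a)$ for all $b\in B$. Integrate the sixth power over $B$, and apply \eqref{fold}, \eqref{SR} and \eqref{pre}. We get
\[
\E\sup_v|\Sigma_{\delta'}|\ll X^\eps(X/\delta'^2)^{1/6}(X\delta')^{1/2}\mu(\delta')^{1/3}.
\]
Since $X^{-1/3}\delta'^{-5/6}\ll1$, the maximum $\mu^*$ of $\mu$ over our range satisfies $\mu^*\ll1+X^\eps(\mu^*)^{1/3}$. The lemma follows.
\end{proof}

The next lemma handles short exponential sums with a very large phase. From now on $\Phi$ is a large parameter and
\[
\gamma_1=10^{-4},\qquad c_1=10^{-5},\qquad W=\Phi^{c_1/100}.
\]
Let $\Gamma$ be a random lattice of covolume $\asymp1/P$. Call $\eta=\xi_1/\xi_2$ the \emph{slope} of $\xi\in\Gamma$. For $k\in\Z$ put
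\begin{gather*}
\Gamma_k=\{\xi\in\Gamma:\ |\eta-k|\le3,\ 1/4\le|\xi_2|\le5,\ |\xi_3|\le2\},\\
S_k(v,t)=\sum_{\xi\in\Gamma_k}c_k(\xi)\,e(v\cdot\xi+t\xi_2\eta^2),
\end{gather*}
where the coefficients satisfy $|c_k(\xi)|\le1$ and depend only on $k$ and $\xi$. Let $t_*$ be independent of $\Gamma$ and uniformly distributed on an interval of length $\gg\Phi^{1/2}$. A \emph{path} is a real sequence with $|t_k-t_*|\ll W$ and $|t_k-t_l|\ll|k-l|^{\gamma_1}$, the implied constants being fixed.

\begin{lemma}\label{paths}
Let $P_0\le P\le\Phi^{c_1}$, where $P_0$ is a large constant. There is $K\le\Phi^{1/40}$ such that, when $k$ runs over any $K$ consecutive integers,
\[
\E\sup_{\mathrm{paths}}\ \avg_k\ \sup_v|S_k(v,t_k)|\ll P^{0.65}.
\]
\end{lemma}

\begin{proof}
Let $K_0=\lceil P\rceil^{22}$ and $K_j=K_{j-1}^{36}$. Let $K=K_J$ be the last term not exceeding $\Phi^{1/40}$. Then $J\ge1$ and $W\le K^{1/40}$. Divide the range of $k$ into nested blocks, those of level $j$ having length $K_j$.

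Let $\mathcal R_k=\{\xi:|\xi_1-k\xi_2|,|\xi_2|,|\xi_3|\le100\}$. Call $k$ \emph{good} if
\begin{itemize}
\item $\mathcal R_k$ contains at most $CP$ points of $\Gamma$, where $C$ is a large constant;
\item $P^{-1/2}\mathcal R_k$ contains no nonzero point of $\Gamma$;
\item the slopes of nonparallel vectors of $\Gamma_k$ differ by at least $P^{-3}$.
\end{itemize}
By \eqref{SR}, $k$ is bad with probability $O(P^{-1/2})$, and $\E(\#\Gamma_k\one_{k\text{ bad}})\ll P^{1/2}$. So we may put $S_k=0$ for bad $k$. For good $k$, every nonzero vector of $\Gamma$ parallel to a vector of $\Gamma_k$ has $|\xi_2|>P^{-1/2}$.

For a tuple of vectors with sum zero, let $Q=\sum\xi_2\eta^2$ be its \emph{frequency}. The shear $\xi_1\mapsto\xi_1-k\xi_2$ translates slopes and preserves frequencies. So, when counting tuples in a block, we may assume that the block starts at $0$. The unimodular map $g_\sigma:\xi_2\mapsto\xi_2+\sigma\xi_1$ changes $Q$ into
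\[
Q(\sigma)=\sum\frac{\xi_2\eta^2}{1+\sigma\eta}=\sum_{i\ge0}(-\sigma)^i\sum\xi_2\eta^{i+2}.
\]
We use invariance as follows. Let $\mathcal T(\Gamma)$ be a set of tuples. Suppose that at most $m$ tuples lie in $g_\sigma^{-1}\mathcal T(g_\sigma\Gamma)$ for some $\sigma\in[0,\sigma_0]$, and that each does so for a set of $\sigma$ of measure at most $\lambda$. Then
\begin{equation}\label{inv}
\E\,\#\mathcal T\le m\lambda/\sigma_0 .
\end{equation}
In both applications below, $\sigma_0$ is so small that $g_\sigma\Gamma_k\subset\mathcal R_k$ for $|\sigma|\le\sigma_0$. Thus, if $k$ is good for some $\sigma$, at most $CP$ lattice vectors ever enter $\Gamma_k$.

\emph{Level $0$.} Since $\Gamma_k=-\Gamma_k$, the mean $\avg_v|S_k(v,t)|^8$ is a sum of terms $c\,e(tQ)$, with $|c|\le1$, over the $O(P^7)$ octuples in $\Gamma_k$ with sum zero. Call an octuple trivial if its members on each line through $0$ have sum zero. A group of $i\ge2$ such members can be chosen in $O(P\cdot P^{(i-2)/2})$ ways, so there are $O(P^4)$ trivial octuples.

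Take a nontrivial octuple, with $k=0$. On some line the sum of the $\xi_2$ exceeds $P^{-1/2}$ in modulus. Testing against the monic polynomial that vanishes at the other slopes gives $|\sum\xi_2\eta^i|\gg P^{-22}$ for some $i\le7$. Here $i\ge2$, because the octuple has sum zero. So a derivative of $Q(\sigma)$ of order at most $5$ is $\gg P^{-22}$ in modulus for $|\sigma|\le P^{-23}$. In this interval $|Q(\sigma)|<K_0^{-7}$ only on a set of measure $\ll(P^{22}K_0^{-7})^{1/5}\le P^{-26}$. By \eqref{inv}, the expected number of nontrivial octuples with $|Q|<K_0^{-7}$ is $O(P^4)$.

The \emph{clusters} of a block $I$ of level $0$ are the octuples with $|Q|\ge K_0^{-7}$, listed for each good $k\in I$. Let $\Theta_I(t)$ be their contribution to $\avg_{k\in I}\avg_v|S_k|^8$. Then
\begin{equation}\label{level0}
\avg_{k\in I}\avg_v|S_k(v,t)|^8\le\mathrm{Re}\,\Theta_I(t)+e_I,\qquad\E e_I\ll P^4,
\end{equation}
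where $e_I$ depends only on $\Gamma$.

\emph{Level $j\ge1$.} For a block $I$ of level $j$, let $H_I$ be the average of $\Theta_{I'}$ over its subblocks $I'$ of level $j-1$. Expanding $|H_I|^2$ gives a sum over pairs $\boldsymbol\xi,\boldsymbol\xi'$ of clusters of these subblocks. We regard a pair as the tuple $(\boldsymbol\xi,-\boldsymbol\xi')$, whose frequency is $Q-Q'$. The clusters of $I$ are the pairs with $|Q-Q'|\ge K_j^{-7}$, and $\Theta_I$ is their contribution. By induction there are at most $(K_jK_{j-1}^2)^2\le K_j^3$ pairs, and all frequencies are $O(2^j)$. We claim that
\begin{equation}\label{levelj}
|H_I(t)|^2\le\mathrm{Re}\,\Theta_I(t)+e_I,\qquad\E e_I\ll K_j^{-1/2},
\end{equation}
where $e_I$ is $(K_{j-1}/K_j)^2$ times the number of pairs with $|Q-Q'|<K_j^{-7}$.

Let $k,k'$ be the first elements of the two subblocks. The pairs with $|k-k'|\le K_{j-1}^{12}$ contribute $O(K_{j-1}^{18}/K_j)=O(K_j^{-1/2})$ to $e_I$. For the others, note that the first cluster has $\sum\xi_2\eta^3=3kQ+O(2^jK_{j-1}^3)$, and similarly for the second. So, if $|Q-Q'|<K_j^{-7}$, the derivative of the difference of the frequencies at $\sigma=0$ is
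\[
-3(k-k')Q+O(2^jK_{j-1}^3).
\]
Its modulus is at least $K_{j-1}^5$, since $|Q|\ge K_{j-1}^{-7}$. The second derivative is $O(2^jK_j^4)$, so the first derivative has modulus at least $1$ for $|\sigma|\le K_j^{-4}$. Apply \eqref{inv} with $m=K_j^3$, $\lambda=2K_j^{-7}$ and $\sigma_0=K_j^{-4}$. The expected number of these pairs is $O(1)$, and \eqref{levelj} follows.

\emph{Iteration.} Let $g\ge0$ be a trigonometric sum with frequencies $O(2^j)$. Writing $g$ as its convolution with a Schwartz kernel gives, for every fixed $n$ and all $\rho\ge1$,
\begin{equation}\label{bern}
g(t)\ll2^j\int_{|t'-t|\le\rho/2}g(t')\,dt'+\rho^{-n}\sup g .
\end{equation}
Let $\rho_j=K_j^{2\gamma_1}$ and $t_I=t_{\min I}$. With $I$ running over the blocks of level $j$, put
\[
b_j=\E\sup_{\mathrm{paths}}\ \avg_I\ \sup_{|t-t_I|\le\rho_j}|H_I(t)|.
\]
If $I$ lies in the block $I^+$ of level $j+1$, then $|t-t_I|\le\rho_j$ implies $|t-t_{I^+}|\le\rho_{j+1}/2$. So \eqref{bern} bounds $|H_I(t)|^2$ by an integral over $|t'-t_{I^+}|\le\rho_{j+1}$, and this interval is the same for all $I\subset I^+$. Insert \eqref{levelj} and average over $I$ under the integral. This gives
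\[
b_j^2\ll2^j\rho_{j+1}\big(b_{j+1}+K_j^{-1/2}\big)\qquad(1\le j<J).
\]
At level $J$ we integrate over $|t'-t_*|\le K^{1/20}$ instead. The mean of $\Theta_I(t_*+t)$ with respect to $t_*$ is $O(K^{10}\Phi^{-1/2})$, so $b_J^2\ll2^JK^{1/20-1/2}$. The implied constants do not depend on $j$. Since $P_0$ is large, downward induction gives $b_j\le K_j^{-1/5}$ for all $j\ge1$.

Finally, $S_k^4$ has at most $CP$ frequencies in $v$, so $\sup_v|S_k|^8\ll P\avg_v|S_k|^8$. By \eqref{bern} and \eqref{level0},
\[
\E\sup_{\mathrm{paths}}\avg_k\sup_v|S_k(v,t_k)|^8\ll P\rho_1(b_1+P^4)\ll P^{5.2}.
\]
H\"older's inequality completes the proof.
\end{proof}

We can now treat a long arc with variable curvature. Fix a Schwartz function $w\ge0$ with spectrum in $(-1,1)$. Let $A=\Phi^{3/4}$ and $M^{-1}\le\kappa\le M$. Let $\mathcal F_\kappa$ be the set of $f\in\mathcal C^2[-2A,2A]$ with $f(0)=f'(0)=0$ and
\[
|f''(x)-\kappa|\le W/\Phi,\qquad|f''(x)-f''(x')|\le4M\Phi^{-1}\br{\Phi^{-2/3}(x-x')}^{\gamma_1}.
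\]
Define
\[
\mathcal D_\kappa(\Lambda)=\sup\Big|\sum_{\Lambda+v}\chi(x/A)\,\one_{[0,r)}(y-f(x))\,w(z)-Ar\int w\Big|,
\]
where the supremum is over $f\in\mathcal F_\kappa$, $v\in\R^3$ and $0\le r\le\Phi^{1/3}$.

\begin{lemma}\label{haar}
For large $\Phi$ we have $\E\mathcal D_\kappa\ll A\Phi^{-1/6}$.
\end{lemma}

\begin{proof}
Replace $\one_{[0,r)}$ by its Selberg majorant or minorant $\phi$, which has spectrum in $|\lambda|\le\Phi^{1/6}/2$ and $L^1$ error $O(\Phi^{-1/6})$. As $\chi,w\ge0$, this costs $O(A\Phi^{-1/6})$. Let $\delta_0=(\Phi/P_0^2)^{1/3}$ and decompose $\phi$ according to
\[
1=\widehat\psi_0(\delta_0\lambda)+\sum_{\delta=\delta_0/2,\,\delta_0/4,\dots}\widehat\psi(\delta\lambda).
\]
Only $\delta\ge\Phi^{-1/6}$ occur. We have $\|\phi\|_1\ll\delta_0$ and $\|\phi*\delta^{-1}\tilde\psi(\cdot/\delta)\|_1\ll\delta$. So each piece is a superposition, of bounded total mass, of translates of $\psi_0(\cdot/\delta_0)$ or $\psi(\cdot/\delta)$. The translations are absorbed in $v$.

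By Poisson summation, the piece with $\psi_0$ contributes
\[
\ll\delta_0\sum_{\xi\in\Lambda^*\setminus\{0\},\ |\xi_2|\le2/\delta_0,\ |\xi_3|\le1}\ \sup_f\Big|\int\chi(x/A)e(\xi_1x+\xi_2f(x))\,dx\Big|.
\]
Put $Z=C(A|\xi_2|+1/A)$ with $C$ large. The integral is $O(\min(A,|\xi_2|^{-1/2}))$ by van der Corput's lemma, and it is $O(Z/\xi_1^2)$ for $|\xi_1|\ge Z$ by integration by parts. By \eqref{SR}, the expectation is $O(A\delta_0^{-1/2})=O(A\Phi^{-1/6})$.

Now fix one of the scales $\delta$ and put
\[
X=(\Phi\delta)^{1/2},\qquad P=X/\delta^2=(\Phi/\delta^3)^{1/2},\qquad V=X\Phi^{-1/6}=\delta^{3/2}P^{2/3}.
\]
Then $X\le\Phi^{2/3}$, $X^{-2/5}\le\delta\le X^{1/2}$ and $P_0\le P\le\Phi$. The piece at scale $\delta$ is the sum over $|k|\le A/X+1$ of
\[
E_k=\sum_{\Lambda+v}\chi(x/A)\,\chi(x/X-k)\,\psi\Big(\frac{y-f(x)}\delta\Big)w(z).
\]
We shall find $K\le\Phi^{1/40}$ such that, on every block of $K$ consecutive indices,
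\begin{equation}\label{goal}
\E\sup_{f,v}\avg_k|E_k|\ll VP^{-c}
\end{equation}
with an absolute $c>0$. Summing over the blocks gives $A\Phi^{-1/6}P^{-c}$. Since $P$ runs through a geometric progression, summing over $\delta$ then proves the lemma.

Define $x_k$ by $f'(x_k)=\kappa kX$. Then $x_k=kX+O(1)$. Put $p_k=(x_k,f(x_k),0)$ and $U_k=U(-\kappa kX)$. Where $|x-x_k|\le2X$, the function $f''$ varies by $O(1/\Phi)=O(\delta/X^2)$. Hence, in the coordinates given by $U_k(\cdot-p_k)+b$, the quantities $(y-f(x))/\delta$ and $(y-ax^2/2)/\delta$ differ by a function of $s$ that is bounded in $\mathcal C^2$. This gives
\begin{equation}\label{local}
|E_k|\ll G\big(U_k(\Lambda+v-p_k)+b,\,a\big)\qquad\big(b\in B,\ |a-f''(x_k)|\le1/\Phi\big).
\end{equation}
The same bound holds if $w(z)$ in $E_k$ is replaced by $w(z+\lambda(x/X-k))$ with $|\lambda|\le1$.

\emph{The case $P>\Phi^{c_1}$.} Take $K=\lfloor\Phi^{c_1/5}\rfloor$. Let $G_k(v)$ be the maximum of $G(U_k(\Lambda+v),a)$ over the $O(W)$ numbers $a\in\Phi^{-1}\Z$ with $|a-\kappa|\le2W/\Phi$. Put $Y_k=P^{1/6}\|G_k\|_6$. Lemma \ref{sixth} gives $\E Y_k^2\ll X^\eps WV^2$.

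For $0\le\lambda\le1$, let $E_k^\lambda$ be the sum $E_k$ formed with the image of $\Lambda+v$ under $(x,y,z)\mapsto(x,y,z+\lambda x/X)$. This map is unimodular, so in \eqref{goal} we may replace $E_k$ by $E_k^\lambda$ and average over $\lambda$. With $\mathbf e=(0,0,1)$, estimate \eqref{local} gives
\begin{equation}\label{tilt}
|E_k^\lambda|\ll G_k(v-p_k+\lambda k\mathbf e+b)\qquad(b\in U_k^{-1}B).
\end{equation}
Let $k_0$ be the first index of the block, and put
\[
B(Z)=U_{k_0}^{-1}\{|x|\le CKW\delta/X,\ |y|\le CK^2W\delta,\ |z|\le Z\}.
\]
Using the slope $\sigma=f'$ as a parameter, we have
\[
p_l-p_k=\int_{\kappa kX}^{\kappa lX}(1,\sigma,0)\frac{d\sigma}{f''},\qquad\frac1{f''}=\frac1\kappa+O(W/\Phi).
\]
So, for large $C$, there is a vector $d_{kl}$, independent of $f$, such that
\[
p_k-p_l+U_l^{-1}B-U_k^{-1}B\subset d_{kl}+B(2).
\]
Let $m=\#(\Lambda\cap2B(K+2))$. Then $\E m\ll1+K^4W^2/P\ll1$. Multiply the sixth powers of \eqref{tilt} for $k$ and $l$, integrate over both boxes, and use \eqref{fold}. We obtain
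\[
\sup_{f,v}|E^\lambda_kE^\lambda_l|^6\ll mP^2\int G_k(v)^6\int_{B(2)}G_l\big(v+d_{kl}+\lambda(l-k)\mathbf e+b\big)^6\,db\,dv .
\]
The average over $\lambda$ of the indicator of $B(2)+\lambda(l-k)\mathbf e$ is $\ll\br{l-k}^{-1}\one_{B(K+2)}$. A second use of \eqref{fold} therefore gives
\[
\int_0^1\sup_{f,v}|E_k^\lambda E_l^\lambda|\,d\lambda\ll m^{1/3}\br{l-k}^{-1/6}Y_kY_l .
\]
Averaging over $k$ and $l$, we get
\[
\int_0^1\sup_{f,v}\big(\avg_k|E_k^\lambda|\big)^2d\lambda\ll m^{1/3}K^{-1/6}\avg_kY_k^2 .
\]
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{goal} is $\ll K^{-1/12}W^{1/2}X^\eps V$. This is enough, since $W\asymp K^{1/20}$.

\emph{The case $P\le\Phi^{c_1}$.} Use \eqref{local}, and then \eqref{expand} with $1\le r\le1+\Phi^{-1/2}$. The matrix $d_r$ commutes with $U_k$ and preserves the law of $\Lambda$. So the left-hand side of \eqref{goal} is
\begin{equation}\label{red}
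\ll\sum_n\br n^{-2}\,\E\sup_f\avg_k\sup_v\big|F_n\big(U_k\Lambda+v,\,rf''(x_k)\big)\big|,
\end{equation}
and we are free to average over $r$. We do it so that $t_*=\Phi\kappa/(2r)$ is uniformly distributed.

Let $\Gamma=\diag(-\delta/(\kappa X),\delta,1)\Lambda^*$, a random lattice of covolume $1/(\kappa P)$. Put $\chi_n(s)=\tilde\chi(s)e(ns/6)$. By Poisson summation, for a suitable $v'$,
\[
F_n(U_k\Lambda+v,a)=X\delta\sum_{\xi\in\Gamma}e(v'\cdot\xi)\,\widehat{\tilde\psi}(\xi_2)\widehat\psi_0(\xi_3)\int\chi_n(s)\,e\big(\Phi\xi_2(\kappa(\eta-k)s-as^2/2)\big)\,ds .
\]
Here $a=\kappa+O(\Phi^{-1/2})$. Put $t=\Phi\kappa^2/(2a)$. For $|n|\le\Phi^{1/4}$, stationary phase shows that the integral equals
\[
\frac{e(-\operatorname{sgn}(\xi_2)/8)}{|\Phi\kappa\xi_2|^{1/2}}\,e\big(t\xi_2(\eta-k)^2\big)\Big(\chi_n(\eta-k)+O\big(\Phi^{-1/4}\br{\eta-k}^{-2}\big)\Big).
\]
For every $n$ it is $O\big(\Phi^{-1/2}\br{\eta-k+n/(6\Phi\kappa\xi_2)}^{-2}\big)$. By \eqref{SR}, the error terms and the terms with $|n|>\Phi^{1/4}$ contribute $O(\delta^{3/2}P\Phi^{-1/4})$ to \eqref{red}.

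The difference $\xi_2(\eta-k)^2-\xi_2\eta^2$ is linear in $\xi$. So the main term is $\ll\delta^{3/2}\sup_v|S_k(v,t_k)|$, where the coefficients do not depend on $f$ or $r$, and $t_k=t_*\kappa/f''(x_k)$. The sequence $(t_k)$ is a path, by the definition of $\mathcal F_\kappa$. Lemma \ref{paths} bounds \eqref{red} by $\delta^{3/2}P^{0.65}=VP^{-1/60}$, which proves \eqref{goal}.
\end{proof}

We return to the Kronecker sequence. Let
\[
\Lambda_0=\{(j\alpha+m_1,\,j\beta+m_2,\,j):\ j,m_1,m_2\in\Z\}.
\]
Its dual consists of the vectors $(n_1,n_2,m-n_1\alpha-n_2\beta)$. Let $k_\theta$ be the rotation by $\theta$ about the $z$-axis. For $T\ge1$ put
\begin{gather*}
\Lambda^\theta=\diag(T^{1/3},T^{2/3},T^{-1})\,k_{-\theta}\Lambda_0,\\
\mathcal B=\{n\in\Z^2\setminus\{0\}:\ \|n_1\alpha+n_2\beta\|\le1/T\}.
\end{gather*}

\begin{lemma}\label{arith}
Assume \eqref{dio}.

\noindent(i) Every $n\in\mathcal B$ has $|n|\gg T^{1/2-\eps}$, and $\#\{n\in\mathcal B:|n|\le Y\}\ll Y^2/T+T^\eps$.

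\noindent(ii) Let $d\in\mathrm{SL}_3(\R)$ be diagonal with entries in $[T^{-1/100},T^{1/100}]$. Then $h(d\Lambda^\theta)\ll T^{1/5}$, and for $0<r\le1$
\[
|\{\theta\in[0,2\pi]:\ h(d\Lambda^\theta)>1/r\}|\ll r^{3/2}.
\]
\end{lemma}

\begin{proof}
For $S\ge1$ let $\Lambda_S=\diag(S^{1/2},S^{1/2},S^{-1})\Lambda_0$. By \eqref{dio}, the nonzero vectors of $\Lambda_S^*$ have length $\gg S^{-\eps}$. By Minkowski's second theorem and transference, all successive minima of $\Lambda_S$ and $\Lambda_S^*$ lie between $S^{-\eps}$ and $S^\eps$, up to constants.

Consider an axis-parallel box with sides $Y,Y,Z$, where $T^{-1}\le Y/Z\le T$. Passing from $\Lambda_T$ to a suitable $\Lambda_S$ turns it into a cube. Hence the box contains $O(Y^2Z+T^\eps)$ points of $\Lambda_T$. If it is centered at $0$ and contains a nonzero point, then $Y^2Z\gg T^{-\eps}$. The same holds for $\Lambda_T^*$. This gives (i), where very large boxes are first subdivided.

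For (ii), write $d\Lambda^\theta=\diag(e_1,e_2,e_3)k_{-\theta}\Lambda_T$. Here $e_1e_2e_3=1$, $e_2/e_1\ge T^{1/4}$ and $e_i^{\pm1}\le T^{1/6+1/100}$. The first claim follows, and we may assume $r\gg T^{-1/5}$. A vector $(p,z)\in\Lambda_T$ can have an image shorter than $r$ only if $|p|\le2r/e_1$ and $|z|\le r/e_3$. It does so for a set of $\theta$ of measure $O(r/(e_2|p|))$. Group the vectors dyadically by $\mathcal V=|p|^2r/e_3$, which satisfies $T^{-\eps}\ll\mathcal V\ll r^3e_2/e_1$. The total measure is
\[
\ll r^{3/2}(e_1/e_2)^{1/2}\sum_{\mathcal V}(\mathcal V+T^\eps)\mathcal V^{-1/2}\ll r^3+r^{3/2}.
\]
The dual lattice is treated in the same way, with the first two coordinates exchanged.
\end{proof}

We also need the estimate
\begin{equation}\label{mult}
\sum_{0<|n|<Y}\frac1{\br{n_1}\br{n_2}\,\|n_1\alpha+n_2\beta\|}\ll Y^\eps,
\end{equation}
which is derived from \eqref{dio} in the proof of \cite[Theorem 2]{BCGT}. With the Erd\H os--Tur\'an--Koksma inequality, it gives Niederreiter's bound $\Delta_N(I)\ll N^\eps$ for axis-parallel rectangles $I$ of bounded size (see \cite{KN}).

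\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. The set $\Omega\cap(I+\Z^2)$ is a union of $O(1)$ disjoint sets $\Omega_0=\Omega\cap I'$, where $I'$ is a translate of $I$. So it suffices to estimate $\Delta_N(\Omega_0)$. If $\Omega_0$ has empty interior, the bound for rectangles applies. Otherwise we squeeze $\Omega_0$ between two generic nearby homothetic copies and enlarge $M$. Thus we may assume that no point $t(j)+m$, with $j\in\Z$, lies on $\partial\Omega_0$.

\emph{Smoothing in $j$.} Let $H$ be the primitive, vanishing at $-\infty$, of a real Schwartz function with integral $1$ and spectrum in $(-1,1)$. Put $w_0(z)=H(z)-H(z/2)$ and $w_1(z)=H(z)-H(z-1)$. For $z=(j-1/2)/N$,
\[
\one_{[1,N]}(j)=w_1(z)+\sum_{i\ge1}\big(w_0(2^iz)-w_0(2^i(z-1))\big).
\]
The terms with $2^i>N$ contribute $O(1)$. Also $\int w_1=1$, and the integrals of the other terms cancel in pairs. Each of $w_0,w_1$ is a difference of two nonnegative Schwartz functions $w$ with spectrum in $(-1,1)$. For such a $w$, for $T=N2^{-i}\ge1$ and for real $j_0$, define the signed measure
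\[
\nu(\phi)=\sum_{j\in\Z}\sum_{m\in\Z^2}w\Big(\frac{j-j_0}T\Big)\phi(t(j)+m)-T\int w\int\phi .
\]
We shall prove that
\begin{equation}\label{T}
|\nu(\Omega_0)|\ll T^{1/3}\Phi^{-1/6},\qquad\Phi=1/\omega(\ell_T).
\end{equation}
Since $\omega(\ell_T)\le(N/T)^{\gamma_0/3}\omega(\ell_N)$, the sum over $i$ then gives the upper bound.

We may assume that $T$ is large. Note that $\ell_T=\Phi^{2/3}T^{-1/3}$ and $1\le\Phi\le T^{\gamma_0/3}$. We take $\gamma_0\le\gamma_1$ so small that all the fixed powers of $\Phi$ occurring below are at most $T^{1/100}$.

\emph{Smoothing in the plane.} Let $\rho=\Phi^{1/3}T^{-2/3}$. Let $\phi_\rho(b)=\rho^{-2}\phi(b/\rho)$, where $\phi$ is a smooth probability density on the unit disc. By \cite[Lemma 11]{BCGT},
\[
|\widehat\one_{\Omega_0}(n)|\ll|n|^{-3/2}+\br{n_1}^{-1}\br{n_2}^{-1}.
\]
Poisson summation, Lemma \ref{arith}(i) and \eqref{mult} give
\[
|\nu(\one_{\Omega_0}*\phi_\rho)|\ll T\sum_{n\in\mathcal B}|\widehat\one_{\Omega_0}(n)|\br{\rho n}^{-2}\ll\rho^{-1/2}+T^{1/4+\eps}\ll T^{1/3}\Phi^{-1/6}.
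\]
It remains to prove the same bound for $\nu(\Omega_0+b)-\nu(\Omega_0)$, for almost every $b$ with $|b|\le\rho$.

The value of $\one_{\Omega_0+b}-\one_{\Omega_0}$ at $p$ is the signed number of crossings of $\partial\Omega_0$ by the segment from $p$ to $p-b$. Split this number according to the sides of $\Omega_0$, of which there are at most eight. A straight side gives, up to sign, the indicator of a parallelogram. This parallelogram agrees with an axis-parallel rectangle outside two squares of side $O(\rho)$. By partial summation and the bound for rectangles, the side contributes $O(T^\eps)$.

\emph{Curved sides.} Let $A=\Phi^{3/4}$. Let $\sigma_s(p)$ be the signed number of crossings of a given curved side, where a crossing at arclength parameter $s'$ has weight $\chi((s'-s)T^{1/3}/A)$. By strict convexity there are at most two crossings. The side contributes
\begin{equation}\label{side}
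\frac{T^{1/3}}A\int\nu(\sigma_s)\,ds .
\end{equation}
Let $\theta$ be the direction of the tangent at $s$, so that $d\theta\asymp ds$. Move the origin to the point with parameter $s$ and apply the linear map that defines $\Lambda^\theta$. Then $\nu$ becomes the sum over a translate of $\Lambda^\theta$ with weight $w(z)$, minus its mean. The vector $b$ becomes $(b_1,b_2)$, with $|b_1|\le\Phi^{1/3}T^{-1/3}$ and $|b_2|\le\Phi^{1/3}$. The boundary becomes a graph $y=f(x)$, and for $|x|\le2A$ the derivative $f''$ equals the curvature of $\partial\Omega$ up to $O(A^2T^{-2/3})$.

The support of $\sigma_s$ lies in a rectangle with sides $O(A)$ and $O(A^2)$. Hence
\begin{equation}\label{crude}
|\nu(\sigma_s)|\ll A^3h(\Lambda^\theta).
\end{equation}
By Lemma \ref{arith}(ii), $\int h(\Lambda^\theta)\,d\theta\ll1$. This proves \eqref{T} when $\Phi$ is bounded, so let $\Phi$ be large. By \eqref{crude} and the same lemma, the $s$ within $AT^{-1/3}$ of an endpoint of the side contribute $O(A^3T^{1/5})$ to \eqref{side}. The $s$ with $h(\Lambda^\theta)>\Phi^6$ contribute $O(T^{1/3}A^2\Phi^{-3})$. Both amounts are acceptable. Put $\mathcal I(\theta)=|\nu(\sigma_s)|$ for the remaining $s$, and $\mathcal I(\theta)=0$ elsewhere. We must show that $\int\mathcal I\ll A\Phi^{-1/6}$.

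Suppose that $f\in\mathcal F_\kappa$. Let $u=y-f(x)$. If $u$ is at distance more than $T^{-1/5}$ from both $0$ and $b_2$, then $\sigma_s$ equals $\pm\chi(x/A)+O(T^{-1/5})$ for $u$ between $0$ and $b_2$, with a fixed sign, and it vanishes otherwise. In the two remaining thin strips, $|\sigma_s|\le2\chi(x/A)+O(T^{-1/5})$. Since $w\ge0$, it follows that
\[
\mathcal I(\theta)\ll\mathcal D'_\kappa(\Lambda^\theta),\qquad\text{where }\mathcal D_\kappa'=\mathcal D_\kappa+h\ll A^3h .
\]
The same comparison shows that $\mathcal D_\kappa'(g\Lambda)\asymp\mathcal D_\kappa'(\Lambda)$ when $g\in\mathrm{SL}_3(\R)$ is within $O(\Phi^{-10})$ of the identity. Indeed, the points with $|z|>A^2$ contribute $O(h)$. The other relevant points number $O(\Phi^4h)$, and $g$ changes their weights and their values of $u$ by $O(\Phi^{-7})$.

Let $\varphi_\kappa$ be the convolution of $\mathcal D_\kappa'\one_{h\le2\Phi^6}$ with a smooth probability density at scale $\Phi^{-10}$ on $\mathrm{SL}_3(\R)$. By Lemma \ref{haar},
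\[
\E\varphi_\kappa\ll A\Phi^{-1/6},\qquad\sup\varphi_\kappa\ll\Phi^9,\qquad\|\varphi_\kappa\|_S\ll\Phi^{C_1},
\]
with $C_1$ absolute. Take $L=\Phi^{C_2}$ with $C_2=30+C_1/\eta_0$, and require $C_2\gamma_0<c_1/100$.

Let $\kappa(\theta)$ be the curvature at the point with tangent direction $\theta$. Let $\theta'=\theta-rT^{-1/3}$ with $|r|\le L/2$. Multiplying the matrices gives
\[
\Lambda^{\theta'}=\big(\mathrm{Id}+O(L^4T^{-2/3})\big)U(r)\Lambda^\theta .
\]
Moreover $\omega(t)\le\Phi^{-1}\max(1,t/\ell_T)^{\gamma_0}$, so the graph $f$ at $\theta'$ belongs to $\mathcal F_{\kappa(\theta)}$. Therefore
\[
\int\mathcal I(\theta)\,d\theta\ll\int\frac1L\int_{-L/2}^{L/2}\varphi_{\kappa(\theta)}\big(U(r)\Lambda^\theta\big)\,dr\,d\theta .
\]
Apply Lemma \ref{arith}(ii) to $O(\log L)$ diagonal matrices. It shows that alternative (b) of Theorem \ref{yang} holds for $\Lambda^\theta$ only on a set of $\theta$ of measure $O(L^{-1/3})$. This set contributes $O(1)$. For all other $\theta$, alternative (a) bounds the inner average by $O(A\Phi^{-1/6})$. This proves \eqref{T}, and with it the upper bound.

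\emph{The lower bound.} A tiny rectangle around $t(1)$ shows that the supremum is at least $1/N$, so let $N$ be large. Put $\ell=\ell_N$ and $Y=\ell^{-2}\omega(\ell)^{-1}$. Then $Y^2\ell=N$ and $Y^{1/2}=N^{1/3}\omega(\ell)^{1/6}$. By Minkowski's theorem, for each $|\sigma|\le1/2$ there is $n\ne0$ with
\[
|n_2|\le Y,\qquad|n_1+\sigma n_2|\le4Y\ell,\qquad\|n_1\alpha+n_2\beta\|\le1/(4N).
\]
Apply Lemma \ref{arith}(i) with $T=N$. It shows that $|n|\asymp|n_2|$, and that the $\sigma$ which admit such an $n$ with $|n_2|\le\eps_0Y$ have measure $O(\eps_0+N^{-1/10})$. Fix a small $\eps_0$. Then, for any large constant $C_0$, we can choose $\gg1/(C_0\ell)$ such vectors $n^{(k)}$ with $\eps_0Y\le|n_2|\le Y$, whose slopes $-n_1/n_2$ lie in $[-2/3,2/3]$ and are $10C_0\ell$ apart.

Let $f_0(x)=-\sqrt{1-x^2}$, and let $x_k$ be the point where $f_0'$ equals the $k$-th slope. The sets
\[
Z_k=\Big\{(x,y):\ 0\le y-f_0(x)<\frac{\eps_1}Y\,\chi\Big(\frac{x-x_k}{C_0\ell}\Big)\Big\}
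\]
are disjoint. Remove any collection of them from the unit disc. The resulting body has $|\kappa-1|\ll\eps_1\omega(\ell)$ and $|\kappa'|\ll\eps_1\omega(\ell)/\ell$. Since $\omega(t)\ge\omega(\ell)\min(1,t/\ell)$, it belongs to $\mathcal K(\omega,M)$ when $\eps_1$ is a small constant.

For $n=n^{(k)}$,
\[
\widehat\one_{Z_k}(n)=\frac1{2\pi in_2}\int e(-n_1x-n_2f_0(x))\Big(1-e\Big(-\frac{\eps_1n_2}Y\chi\Big(\frac{x-x_k}{C_0\ell}\Big)\Big)\Big)dx .
\]
The phase is stationary at $x_k$, we have $\chi(0)=1$, and $|n_2|(C_0\ell)^2\ge\eps_0C_0^2$. So, for $C_0$ large and fixed, stationary phase gives $|\widehat\one_{Z_k}(n)|\gg Y^{-3/2}$. Also $|\sum_{j=1}^Ne(n\cdot t(j))|\gg N$. The periodic function $v\mapsto\Delta_N(Z_k+v)$ thus has a Fourier coefficient of size $\gg NY^{-3/2}$, and its $L^1$ norm is at least as large. Hence, for some $v$,
\[
\sum_k|\Delta_N(Z_k+v)|\gg NY^{-3/2}/\ell=Y^{1/2}.
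\]
The terms of one sign carry at least half of this sum. Remove the corresponding sets from the disc translated by $v$. Either the disc or the new body has $|\Delta_N|\gg Y^{1/2}$. Finally, $|\Delta_N(\Omega)|\le ND_N(\Omega)$, as one sees by letting $I$ exhaust a generic unit square. This gives the lower bound.
\end{proof}

\end{document}
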